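\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\DD{{\mathbb D}}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\cA{{\cal A}}
\newcommand\cB{{\cal B}}
\newcommand\cD{{\cal D}}
\newcommand\cE{{\cal E}}
\newcommand\cF{{\cal F}}
\newcommand\cG{{\cal G}}
\newcommand\cK{{\cal K}}
\newcommand\cN{{\cal N}}
\newcommand\cO{{\cal O}}
\newcommand\cS{{\cal S}}
\newcommand\Fl{{\cal F}l}
\newcommand\Wext{\widetilde{W}}
\newcommand\Mloc{{\rm\bf M}}
\newcommand\sH{{\sf H}}
\newcommand\Adm{{\rm Adm}}
\newcommand\Tr{{\rm Tr}}
\newcommand\Lie{{\rm Lie}\,}
\newcommand\Fr{{\rm Fr}}
\newcommand\ctop{c_{\rm top}}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

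\title{Euler characteristics of Kottwitz-Rapoport strata \\
on Shimura varieties with parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The aim of this article is to compute the Euler characteristics of the pieces into which a Shimura variety breaks at a prime $p$ of bad reduction. When the level at $p$ is parahoric, the geometric special fiber $S$ carries the Kottwitz-Rapoport stratification \cite{NG}, \cite{HR}. The closures of the strata have the singularities of affine Schubert varieties, so their local structure is well understood. Much less is known about their global topology. It matters for arithmetic: in the setting of \cite{GH}, section 8, their intersection cohomology groups make up the $E_1$-term of the weight spectral sequence.

Let $Sh$ be a Shimura variety of Hodge type attached to $(G,\cD)$, with parahoric level $K_p$. We use the Kisin-Pappas integral model, under the standard hypotheses recalled in section 6.1. These allow $G_{\Q_p}$ to be tamely ramified, and it need not be quasi-split. The strata $S_A$ are indexed by the admissible double cosets $A=W_JwW_J$ in the Iwahori-Weyl group $\Wext$, where $W_J$ is the Weyl group of $K_p$. Let $T$ be the reductive quotient of an Iwahori subgroup of $K_p$; it is a torus over $\F_p$. The Frobenius $\sigma$ acts on $X_*(T)_\Q$, and so does $w\in\Wext$, through its finite part $\bar w$. For a finite subset $A\subset \Wext$ we put
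$$
m(A)=\sum_{w\in A}\frac{1}{\det(1-p\,\bar w\sigma \mid X_*(T)_\Q)} .
$$
Finally, let $\check\cD$ be the compact dual of $\cD$, and let
$$
\kappa=\chi(Sh)/\chi(\check\cD)
$$
be the Hirzebruch proportionality constant. It is non-zero of sign $(-1)^{\dim Sh}$, and is given by a volume computation \cite{Ha}. Our main theorem is the following.

\begin{thm}\label{main}
Suppose that the integral model of $Sh$ is proper. Then $m(W_J)\neq0$, and for every admissible double coset $A$,
$$
\chi_c(S_A)=\kappa\,\frac{m(A)}{m(W_J)} .
$$
\end{thm}

At Iwahori level each sum has a single term, and we can also treat non-proper varieties such as the Siegel modular varieties. Let $T_w$ be the torus over $\F_p$ obtained from $T$ by replacing $\sigma$ with $\bar w\sigma$.

\begin{thm}\label{iwahori}
Let $K_p$ be an Iwahori subgroup. Suppose either that the integral model is proper, or that $G_{\Q_p}$ is unramified and $\pi_1(G)$ is torsion-free. Then for every admissible $w$,
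$$
\chi_c(S_w)=\kappa\,\frac{\det(1-p\sigma)}{\det(1-p\,\bar w\sigma)}
=(-1)^{\ell(w)}\,|\kappa|\,\frac{|T(\F_p)|}{|T_w(\F_p)|}.
$$
\end{thm}

Thus $\chi_c(S_w)$ never vanishes, and it depends only on the $\sigma$-conjugacy class of $\bar w$. The right hand side has the shape of the Deligne-Lusztig dimension formula (\cite{DL}, Theorem 7.1), although the strata are in general not unions of Deligne-Lusztig varieties. Summing over strata, we obtain

\begin{cor}\label{sums}
\begin{enumerate}
\item[(a)] In the situation of Theorem \ref{main}, $\chi(S)=\kappa\, m(\Adm)/m(W_J)$, where $\Adm$ is the union of the admissible double cosets.
\item[(b)] In the situation of Theorem \ref{iwahori}, with $P_{x,w}$ the Kazhdan-Lusztig polynomials,
$$
\sum_i(-1)^i\dim IH^i_c(\overline{S}_w)=|\kappa|\sum_{x\le w}(-1)^{\ell(x)}P_{x,w}(1)\,\frac{|T(\F_p)|}{|T_x(\F_p)|}.
$$
\end{enumerate}
\end{cor}

Some cases of these formulas are known. For strata of dimension zero they are mass formulas of Eichler-Deuring type, cf. \cite{Yu}. G\"ortz and Yu \cite{GY} showed that the superspecial strata of Siegel varieties with Iwahori level are unions of Deligne-Lusztig varieties, and counted their components. Taylor and Yoshida \cite{TY} studied the cohomology of the strata of Harris-Taylor varieties by automorphic methods. To our knowledge there was no formula for a general stratum.

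The proof uses neither point counting nor a trace formula. It has three steps.

\noindent $\bullet$ Each $\chi_c(S_A)$ is the value, on a sum of torus fixed points, of one linear form $\delta$ on the equivariant homology of the local model; section 3.

\noindent $\bullet$ Dieudonn\'e theory forces $\delta$ to be a Frobenius-twisted trace. Such a trace is unique up to a scalar, and we write one down; section 4.

\noindent $\bullet$ The scalar is found from the class of the nearby cycles in the Hecke algebra at $q=1$; section 5.

The closest precedents for the first two steps are the computations of cycle classes of Ekedahl-Oort strata at primes of good reduction, by Ekedahl and van der Geer \cite{EG} and by Wedhorn and Ziegler \cite{WZ}. We also borrow their flag space in section 7, which deals with the non-proper case. The action of equivariant homology on polynomials in section 4 goes back to Kostant and Kumar \cite{KK}. The third step rests on the centrality of nearby cycles \cite{Ga}, \cite{PZ}, and on the specialization to $q=1$ that appears in \cite{GH}, section 7.3. We do not treat non-proper varieties beyond the case of Theorem \ref{iwahori}. Section 8 contains examples.

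\section{Notation and preliminaries}

\subsection{Euler characteristics}

Let $k=\overline{\F}_p$. Cohomology has coefficients in $\Ql$, $\ell\ne p$, and we ignore Tate twists. The Euler characteristic $\chi_c$ with compact supports is additive for stratifications. It is not multiplicative in finite \'etale coverings, so we use only the following standard facts.
\begin{enumerate}
\item[(i)] If the cohomology sheaves of a complex $\cK$ on $Z$ are constant, with alternating rank $n$, then $\chi_c(Z,\cK)=n\chi_c(Z)$.
\item[(ii)] If a torus $T$ acts on $Z$, then $\chi_c(Z)=\chi_c(Z^T)$.
\item[(iii)] If $Z$ is smooth and proper and $E$ is a divisor with strict normal crossings, then $\chi_c(Z- E)=\deg \ctop(T_Z(-\log E))$.
\end{enumerate}

\subsection{Flag varieties}

Let $\Fl={\bf G}/{\bf P}$. Here either ${\bf G}$ is the loop group of a connected reductive group over $k(\!(t)\!)$ and ${\bf P}$ is a parahoric subgroup, or ${\bf G}$ is a connected reductive group over $k$ and ${\bf P}$ is a Borel subgroup. We write $\Wext$ for the Iwahori-Weyl group (resp. the Weyl group), and $W_J$ for the Weyl group of ${\bf P}$.

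Let $M\subset\Fl$ be a connected closed union of finitely many ${\bf P}$-orbits, with its reduced structure. We fix a smooth affine quotient $H$ of ${\bf P}$, with pro-unipotent kernel, through which ${\bf P}$ acts on $M$. Let $T\subset B_H\subset H$ be the standard maximal torus and Borel subgroup. The group $\Wext$ acts on $X^*(T)_\Q$ through a finite reflection group $W_0$, by $w\mapsto \bar w$.

The $T$-fixed points and the $B_H$-orbits in $\Fl$ are indexed by $\Wext/W_J$. The $H$-orbits $O_A$ are indexed by double cosets $A$. Let $v$ be the shortest element of $A$. The stabilizer of $v$ in $H$ is connected, and its Weyl group is the parabolic subgroup $W_v=W_J\cap vW_Jv^{-1}$. We have
\begin{equation}\label{dimension}
\dim O_A=\ell(v)+N_J-N_v,
\end{equation}
where $N_J$ and $N_v$ are the numbers of reflections in $W_J$ and $W_v$. Since $M$ is connected, exactly one orbit in $M$ has $\ell(v)=0$, and it is the only closed orbit.

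\subsection{Equivariant homology}

Let $R={\rm Sym}(X^*(T)\otimes\Ql)$. We write $\sH^j_H(M)$ and $\sH_j^H(M)$ for equivariant cohomology and equivariant Borel-Moore homology in degree $2j$. The odd groups vanish. These spaces are the $W_J$-invariants in their $T$-equivariant analogues, and they are modules over $R^{W_J}$. Since $M$ is paved by Schubert cells, a cohomology class is determined by its restrictions to the $T$-fixed points.

An element $f\in R^{W_J}$ defines two classes in $\sH^\bullet_H(M)$. The first is pulled back from a point and is again denoted by $f$. The second, $r(f)$, is the characteristic class of the torsor ${\bf G}\to\Fl$, pushed out to the reductive quotient of ${\bf P}$. Its restriction to the fixed point $v$ is $\bar v(f)$. In particular $r(f)=f$ for $f\in R^{W_0}$.

For an orbit $O_A\subset M$ we put
$$
e_A=\sum_{v\in A/W_J}[v].
$$
This class is $W_J$-invariant, so it lies in $\sH_0^H(M)$.

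\subsection{The coinvariant algebra}

Let $C=R/R^{W_0}_+R$. As a $W_0$-module it is the regular representation. By a {\em Frobenius operator} we mean an automorphism $F$ of $X^*(T)_\Q$ which normalizes $W_0$ and $W_J$, and such that $p^{-1}F$ has finite order. It acts on $R$, $C$ and $C^{W_J}$. For a finite subset $A\subset\Wext$ put
$$
m_F(A)=\sum_{w\in A}\det(1-\bar wF\mid X^*(T)_\Q)^{-1}.
$$

\begin{lem}\label{molien}
There is a constant $c_F\neq0$ such that $\Tr(uF, C)=c_F/\det(1-uF)$ for all $u\in W_0$. Moreover $c_F\,m_F(W_J)=|W_J|\,\Tr(F,C^{W_J})\ne0$.
\end{lem}

{\em Proof.} Choose basic invariants of $W_0$ which are eigenvectors of $F$. If their degrees are $d_i$, the eigenvalues are $\varepsilon_ip^{d_i}$ with $\varepsilon_i$ roots of unity. Comparing graded traces on $R\cong R^{W_0}\otimes C$ gives the first claim, with $c_F=\prod_i(1-\varepsilon_ip^{d_i})$. Averaging over $W_J$ gives the equality in the second. The trace of $F$ on the part of degree $d$ of $C^{W_J}$ is an integer divisible by $p^d$, and it is $1$ for $d=0$. Hence the total trace is non-zero. \qed

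\section{A Gauss-Bonnet formula}

\subsection{The property (E)}

Let $X$ be a proper $k$-scheme with a morphism $\lambda:X\to[H\backslash M]$. Thus we are given an $H$-torsor $\widetilde X\to X$ and an equivariant map $\widetilde X\to M$. Let $D\subset X$ be a divisor, possibly empty. We say that $(X,D,\lambda)$ has property (E) if

\medskip
\noindent (E) {\em $\lambda$ is smooth, $D$ has strict normal crossings relative to $\lambda$, and the relative logarithmic tangent bundle $T_\lambda(-\log D)$ has the same class in $K_0(X)$ as the adjoint bundle $\widetilde X\times^H\Lie H$.}
\medskip

In particular $\lambda$ has relative dimension $\dim H$. Smooth pull-back therefore maps $\sH_0^H(M)$ to $H_0(X)$, and we get a linear form
$$
\delta:\sH^H_0(M)\to\Ql,\qquad \delta(\alpha)=\deg\lambda^*\alpha .
$$
We write $X_A$ for the inverse image of $O_A$ in $X- D$.

\subsection{The Euler characteristic of a stratum}

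\begin{prop}\label{gauss}
If (E) holds, then $\chi_c(X_A)=\delta(e_A)$ for every orbit $O_A\subset M$.
\end{prop}

{\em Proof.} Let $\pi:Y=\widetilde X/B_H\to X$ be the flag bundle, and let $\lambda_Y:Y\to[B_H\backslash M]$ be the base change of $\lambda$. Let $v\in A$ be shortest in $vW_J$, and let $Y_v\subset\pi^{-1}(X_A)$ be the inverse image of the Schubert cell of $v$.

A reduced expression for $v$ gives a Bott-Samelson variety $Z$, with a morphism to $M$. It is smooth and projective. The complement of a divisor $E\subset Z$ with strict normal crossings maps isomorphically onto the cell. The Iwahori (resp. Borel) subgroup of ${\bf G}$ acts on $Z$. This action factors through $B_H$, because it does so on the dense open set $Z- E$.

Let $z_v$ be the unique $T$-fixed point of $Z-E$. We claim that
\begin{equation}\label{top}
\ctop(T_Z(-\log E))\cap[Z]=[z_v]\quad\mbox{in }\ \sH_0^T(Z)=\sH_0^{B_H}(Z).
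\end{equation}
As $Z$ is smooth and projective, this can be checked on the finitely many fixed points. At $z_v$ both sides give the Euler class of the tangent space. At a fixed point on $E$, the fiber of $T_Z(-\log E)$ has a weight equal to zero, coming from the residue along a component of $E$. So both sides vanish there.

Now let $Y_Z=Y\times_{[B_H\backslash M]}[B_H\backslash Z]$. It is proper, and its morphism to $[B_H\backslash Z]$ is a base change of $\lambda$. Hence $Y_Z$ is smooth, and the inverse images of $D$ and $E$ form a divisor $E'$ with strict normal crossings and complement $Y_v$. We use the same symbol for a $B_H$-equivariant bundle on $Z$ and for its pull-back to $Y_Z$. By (E),
\begin{align*}
[T_{Y_Z}(-\log E')]&=[T_\lambda(-\log D)]+[T_Z(-\log E)]-[\Lie B_H]\\
&=[T_Z(-\log E)]+[T_\pi].
\end{align*}
We apply 2.1(iii), use (\ref{top}), and push forward to $Y$. This gives
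$$
\chi_c(Y_v)=\deg\big(\ctop(T_\pi)\cap\lambda_Y^*[v]\big).
$$
Summing over $v\in A/W_J$, we get
$$
\chi_c(\pi^{-1}X_A)=\deg\big(\ctop(T_\pi)\cap\pi^*\lambda^*e_A\big)=|W_J|\,\delta(e_A).
$$
The sheaves $R^i\pi_*\Ql$ are constant since $H$ is connected. So the left hand side is $|W_J|\,\chi_c(X_A)$. \qed

\section{The main computation}

\subsection{The property (F)}

Let $F$ be a Frobenius operator. We say that $\lambda$ has property (F) for $F$ if

\medskip
\noindent (F) {\em $\lambda^*f=\lambda^*r(Ff)$ in the cohomology of $X$, for every $f\in R^{W_J}$.}
\medskip

Let $\cN\subset\sH_0^H(M)$ be spanned by the classes $(f-r(Ff))\cap\beta$, where $f\in R^{W_J}$ is homogeneous of some degree $d>0$ and $\beta\in\sH_d^H(M)$. If (E) and (F) hold, then $\delta$ vanishes on $\cN$.

\subsection{Uniqueness of twisted traces}

\begin{lem}\label{unique}
The space $\sH_0^H(M)/\cN$ has dimension at most one.
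\end{lem}

{\em Proof.} Consider first one orbit $O=O_A$, and let $v$ be the shortest element of $A$. Restriction to $v$ identifies $\sH^\bullet_H(O)$ with the polynomial ring $R^{W_v}$. The module $\sH_\bullet^H(O)$ is free over it with basis $[O]$, and $\sH_0^H(O)$ corresponds to the part of degree $\dim O$. Let $f_1,\dots,f_n$ be basic invariants of $W_J$, where $n=\dim T$. The class $f_i-r(Ff_i)$ restricts to
$$
g_i=f_i-\bar vFf_i\in R^{W_v}.
$$

Let $a\in X_*(T)\otimes\Ql$ be a common zero of the $g_i$. Then $a$ and its image under the transpose of $\bar vF$ lie in one $W_J$-orbit. So $a$ is fixed by the transpose of $\bar vFu$ for some $u\in W_J$. The group generated by $W_0$ and $p^{-1}F$ is finite, so all eigenvalues of $\bar vFu$ are $p$ times roots of unity. Hence $a=0$.

It follows that $g_1,\dots,g_n$ is a regular sequence in $R^{W_v}$. Let $d_i$ and $d_i'$ be the degrees of $W_J$ and $W_v$. The Hilbert series of $R^{W_v}/(g_1,\dots,g_n)$ is
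$$
\prod_i\frac{1-t^{d_i}}{1-t^{d'_i}},
$$
which is a monic polynomial of degree $N_J-N_v$. By (\ref{dimension}), the part of degree $\dim O$ of this quotient is zero if $\ell(v)>0$, and is a line if $\ell(v)=0$.

Now let $M'\subset M$ be a closed union of orbits, and let $O$ be open in $M'$. Since the odd groups vanish, we have an exact sequence
$$
0\to\sH_\bullet^H(M'-O)\to\sH_\bullet^H(M')\to\sH_\bullet^H(O)\to0 .
$$
Suppose that $O$ is not closed, and let $\alpha\in\sH_0^H(M')$. Its restriction to $O$ has the form $\sum g_i\cap\beta_i$. Lift the $\beta_i$ to $M'$. Then $\alpha-\sum(f_i-r(Ff_i))\cap\beta_i$ comes from $M'-O$. By induction, every class in $\sH_0^H(M)$ is congruent modulo $\cN$ to a class on the closed orbit. Those classes span at most a line modulo $\cN$. \qed

\subsection{Existence of a twisted trace}

A class $\alpha\in\sH_j^H(M)$ defines an operator of degree $-j$ on $R^{W_J}$,
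$$
\hat\alpha(f)=\int_M r(f)\cap\alpha .
$$
It is $R^{W_0}$-linear, so it induces an operator on the finite-dimensional space $C^{W_J}$. For example, $\hat e_A=\sum_{v\in A/W_J}\bar v$. For $\alpha\in\sH_0^H(M)$ we put
$$
\theta(\alpha)=\Tr(\hat\alpha F,\,C^{W_J}).
$$

\begin{lem}\label{trace}
The form $\theta$ vanishes on $\cN$, and $\theta(e_A)=c_F\,m_F(A)/|W_J|$.
\end{lem}

{\em Proof.} Let $L_f$ denote multiplication by $f$. The operators attached to $f\cap\beta$ and to $r(Ff)\cap\beta$ are $L_f\hat\beta$ and $\hat\beta L_{Ff}$. Since $FL_f=L_{Ff}F$, we have
$$
\Tr(L_f\hat\beta F)=\Tr(\hat\beta FL_f)=\Tr(\hat\beta L_{Ff}F).
$$
This is the first claim. The endomorphism $|W_J|^{-1}\sum_{w\in A}\bar wF$ of $C$ takes values in $C^{W_J}$, and restricts there to $\hat e_AF$. Its trace is therefore $\theta(e_A)$, and the second claim follows from Lemma \ref{molien}. \qed

\begin{thm}\label{abstract}
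Suppose that $(X,D,\lambda)$ has properties (E) and (F), and that $m_F(A)\ne0$ for at least one orbit $O_A\subset M$. Then there is a constant $c$ such that
$$
\chi_c(X_A)=c\cdot m_F(A)\qquad\mbox{for all }O_A\subset M .
$$
\end{thm}

{\em Proof.} Both $\delta$ and $\theta$ vanish on $\cN$, and $\theta\neq0$. By Lemma \ref{unique}, $\delta$ is a multiple of $\theta$. Now evaluate on $e_A$ and use Proposition \ref{gauss}. \qed

\section{Central sheaves at $q=1$}

In this section $\Fl$ is a partial affine flag variety. The cohomology sheaves of a ${\bf P}$-equivariant complex $\cK$ are constant on each orbit $O_A$, because the stabilizers are connected. We write $\chi_\cK(A)$, or $\chi_\cK(w)$ for $w\in A$, for the Euler characteristic of the stalk.

\begin{prop}\label{central}
Let $\cK$ be an equivariant complex supported on $M$. Suppose that $\cK\star\cF\cong\cF\star\cK$ for every equivariant perverse sheaf $\cF$ on $\Fl$. Then for every Frobenius operator $F$,
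$$
\sum_A\chi_\cK(A)\,m_F(A)=\chi(M,\cK)\,m_F(W_J).
$$
\end{prop}

{\em Proof.} Let $\epsilon\in\Ql[\Wext]$ be the averaging idempotent of $W_J$. To an equivariant complex $\cF$ we attach
$$
z_\cF=|W_J|^{-1}\sum_{w\in\Wext}\chi_\cF(w)\,w\ \in\ \epsilon\,\Ql[\Wext]\,\epsilon .
$$
The stalk of $\cF\star\cF'$ at $w$ is the cohomology of a complex on the fiber of the convolution morphism. This fiber is a union of $T$-stable pieces $O_A\cap wO_{A'}$, on each of which the cohomology sheaves are constant. By 2.1(i) and (ii),
$$
\chi_{\cF\star\cF'}(w)=\sum_{u\in\Wext/W_J}\chi_\cF(u)\,\chi_{\cF'}(u^{-1}w).
$$
In other words $z_{\cF\star\cF'}=z_\cF z_{\cF'}$. The intersection complexes of the orbits give a basis of $\epsilon\,\Ql[\Wext]\,\epsilon$. Hence $z_\cK$ is central in this algebra.

Let $\xi$ run through the characters of the translation subgroup of $\Wext$ which are trivial on its torsion. They form a torus, on which $W_0$ acts faithfully. Let $V_\xi$ be the representation of $\Wext$ induced from $\xi$. The space $\epsilon V_\xi$ has dimension $|W_0|/|W_J|$ for every $\xi$. For $\xi$ in a dense open set, $V_\xi$ is irreducible, so $\epsilon V_\xi$ is a simple module and $z_\cK$ acts on it by a scalar. Acting by a scalar is a closed condition on $\xi$, so it also holds for $\xi=1$.

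Now $V_1$ is the regular representation of $W_0$. We can read off the scalar on the trivial subrepresentation. It is $\sum_{v\in\Wext/W_J}\chi_\cK(v)=\chi(M,\cK)$. Since $C\cong V_1$, the operator $\sum_A\chi_\cK(A)\hat e_A$ on $C^{W_J}$ is multiplication by $\chi(M,\cK)$. Compose with $F$, take traces, and apply Lemmas \ref{molien} and \ref{trace}. \qed

\section{Applications to Shimura varieties}

\subsection{Integral models and local models}

Let $(G,\cD)$ be a Shimura datum of Hodge type. We assume that $p>2$, that $G_{\Q_p}$ splits over a tamely ramified extension, and that $p$ does not divide the order of $\pi_1(G^{\rm der})$. Let $K_p=\cG(\Z_p)$, where $\cG$ is a parahoric group scheme which is the full stabilizer of a point of the building. The level away from $p$ is sufficiently small. We assume given a Hodge embedding as in \cite{KP}, very good in the sense of \cite{KPZ}. It realizes $\cG$ as the stabilizer of a family of tensors $(s_\alpha)$ on a lattice $\Lambda$.

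Let $\cS$ be the integral model of \cite{KP}. We take it over the ring of integers $\cO$ of the completed maximal unramified extension of the local reflex field, and write $S$ for its special fiber. We need the following known facts.

\medskip
\noindent (S1) (\cite{KP}, section 4.2; \cite{KPZ}.) The scheme $\cS$ is normal and flat over $\cO$. It carries an abelian scheme $\cA$, with horizontal tensors on $H^1_{\rm dR}(\cA)$. The tensor-preserving isomorphisms from $\Lambda$ to $H^1_{\rm dR}(\cA)$ form a $\cG$-torsor $\widetilde\cS\to\cS$. The Hodge filtration defines an equivariant morphism $\psi:\widetilde\cS\to\Mloc$, smooth of relative dimension $\dim G$. Here the local model $\Mloc$ is a closed subscheme of a Grassmannian of $\Lambda$. The completion of $\cS$ at $x\in S(k)$ is a closed subspace of the deformation space of $\cA_x[p^\infty]$.

\medskip
\noindent (S2) (\cite{PZ}, sections 9 and 10.) The generic fiber of $\Mloc$ is a form of $\check\cD$. Its special fiber $M$ is reduced, and is a connected union of Schubert varieties in a partial affine flag variety as in section 2.2, with the same groups $\Wext$ and $W_J$, and with $H=\cG_k$. The nearby cycles $R\Psi=R\Psi^{\Mloc}(\Ql)$ are equivariant, and commute under convolution with every equivariant perverse sheaf.

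\medskip
\noindent (S3) (\cite{Zhou}; \cite{SYZ}, section 4; \cite{vH}, section 3.2.) Let $(\DD,\Phi)$ be the contravariant Dieudonn\'e module of $\cA$ over the perfection $S^{\rm perf}$. It carries $\Phi$-invariant tensors which lift the de Rham tensors. Its tensor-preserving trivializations form a torsor $\cE$ under the Witt vector loop group $L^+\cG$. Moreover, sending a subspace of $\Lambda\otimes k$ to its inverse image in $\Lambda\otimes W(k)$ identifies $M^{\rm perf}$ with a union of Schubert varieties in $LG/L^+\cG$. This identification is equivariant and respects the labels in $\Wext$.

\medskip
At a point of $S(k)$, a trivialization of $\cE$ writes $\Phi$ as $b\sigma$. By definition the point lies in $S_A$ if $b\in\cG(W(k))\,A\,\cG(W(k))$. Let $\DD_1\subset\DD$ be the inverse image of the Hodge filtration. Then
\begin{equation}\label{dieudonne}
p^{-1}\Phi:\ \sigma^*\DD_1\ \stackrel{\sim}{\longrightarrow}\ \DD .
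\end{equation}
Thus $\DD_1=p\,\sigma^{-1}(b)^{-1}\DD$ at our point. Let $\lambda:S\to[H\backslash M]$ be the morphism given by $\psi$. We see that $S_A=\lambda^{-1}(O_{A^*})$, where $w^*=p\,\sigma^{-1}(w)^{-1}$.

Let $F$ be the pull-back on $X^*(T)_\Q$ by the Frobenius endomorphism of $T$, so that $F=p\sigma^{-1}$. The operator $\overline{w^*}F=p(\bar w\sigma)^{-1}$ on $X^*(T)_\Q$ is the transpose of $p\,\bar w\sigma$ on $X_*(T)_\Q$. Therefore
\begin{equation}\label{labels}
m_F(A^*)=m(A),\qquad m_F(W_J)=m(W_J).
\end{equation}

\subsection{The properties (E) and (F)}

Assume now that $\cS$ is proper.

\begin{lem}\label{E}
The triple $(S,\emptyset,\lambda)$ has property (E).
\end{lem}

{\em Proof.} It suffices to find an equivariant isomorphism of vector bundles $T_\psi\cong\Lie\cG\otimes\cO_{\widetilde\cS}$. Let $U\subset\widetilde\cS$ be the locus which is smooth over $\cO$. The special fiber is reduced, so the complement of $U$ has codimension at least two. As $\widetilde\cS$ is normal, an isomorphism over $U$ extends.

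In the tautological trivialization over $U$, the Gauss-Manin connection is given by an equivariant form $\omega:T_{U/\cO}\to{\rm End}(\Lambda)\otimes\cO_U$. The tensors are horizontal, so $\omega$ has values in $\Lie G$ on the generic fiber. By flatness it has values in $\Lie\cG\otimes\cO_U$. We claim that $\omega$ restricts to an isomorphism on $T_\psi$. The ranks agree, so it is enough to check injectivity on the fibers at closed points of the special and generic fibers.

Let $\xi$ be a tangent vector with $\omega(\xi)=0$ and $d\psi(\xi)=0$, and let $\bar\xi$ be its image in $\cS$. Since $\xi$ is horizontal, $d\psi(\xi)$ is the Kodaira-Spencer class of $\bar\xi$. The Kodaira-Spencer map is injective. In the special fiber this follows from the last assertion of (S1) and Grothendieck-Messing theory. In the generic fiber it holds because the map to the Siegel variety is unramified. Hence $\bar\xi=0$. So $\xi$ is both vertical and horizontal, and $\xi=0$. \qed

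\begin{lem}\label{F}
The morphism $\lambda$ has property (F) for $F=p\sigma^{-1}$.
\end{lem}

{\em Proof.} \'Etale cohomology does not change under perfection, so we may use (S3). Let $\cE_1$ be the sheaf of tensor-preserving trivializations of $\DD_1$. The scalars lie in $G$, so (\ref{dieudonne}) preserves the tensors. Hence $\cE_1$ is an $L^+\cG$-torsor and $\sigma^*\cE_1\cong\cE$. For such a torsor and $f\in R^{W_J}$, we write $f(\cdot)$ for the characteristic class of its push-out to the reductive quotient of $H$.

By definition $\lambda^*f=f(\cE)$. The torsor $LG\to LG/L^+\cG$ pulls back to $\cE_1$. Its characteristic class attached to $f$ restricts to $\bar v(f)$ at each fixed point $v$, and is therefore equal to $r(f)$. Thus $\lambda^*r(f)=f(\cE_1)$. On reductive quotients, pull-back by $\sigma$ is the same as push-out along the Frobenius endomorphism of the group. So $f(\cE)=f(\sigma^*\cE_1)=(Ff)(\cE_1)$. \qed

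\subsection{Proof of the main theorem}

{\em Proof of Theorem \ref{main}.} By proper base change, $\chi(M,R\Psi)=\chi(\check\cD)$, which is positive. By (S2), Proposition \ref{central} and (\ref{labels}),
\begin{equation}\label{normalize}
\sum_A\chi_{R\Psi}(A^*)\,m(A)=\chi(\check\cD)\,m(W_J).
\end{equation}
The right hand side is non-zero by Lemma \ref{molien}, so some $m(A)$ is non-zero. By Lemmas \ref{E} and \ref{F} we can apply Theorem \ref{abstract}. It gives a constant $c$ with $\chi_c(S_A)=c\,m(A)$ for all $A$.

By smooth base change, the nearby cycles of $\cS$ and of $\Mloc$ have the same pull-back to $\widetilde\cS$. The fibers of $\widetilde\cS\to\cS$ are connected. Hence the cohomology sheaves of $R\Psi^{\cS}(\Ql)$ are constant on $S_A$, with alternating rank $\chi_{R\Psi}(A^*)$. Since $\cS$ is proper,
$$
\chi(Sh)=\chi(S,R\Psi^{\cS}(\Ql))=\sum_A\chi_{R\Psi}(A^*)\,\chi_c(S_A).
$$
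By (\ref{normalize}) this equals $c\,\chi(\check\cD)\,m(W_J)$. So $c=\kappa/m(W_J)$. \qed

\medskip
For $W_J=1$ this is the first equality of Theorem \ref{iwahori} in the proper case. The second equality does not use properness. Indeed,
$$
\det(1-p\,\bar w\sigma)=\det(-\bar w\sigma)\,|T_w(\F_p)| .
$$
An admissible $w$ differs from a translation of length $\dim Sh$ by an element of the affine Weyl group. Hence $\det\bar w=(-1)^{\ell(w)-\dim Sh}$, and $\kappa\det\bar w=(-1)^{\ell(w)}|\kappa|$.

Corollary \ref{sums} follows from the two theorems by additivity. For (b) we use that $\lambda$ is smooth. The intersection complex of $\overline S_w$ is therefore pulled back from a Schubert variety. Its cohomology sheaves are constant on $S_x$, with alternating rank $P_{x,w}(1)$ by \cite{KL}.

\section{The non-proper case}

We now prove the remaining case of Theorem \ref{iwahori}. We do not compactify at Iwahori level. Instead we apply Theorem \ref{abstract} to a flag bundle over a model with good reduction, and then move the result to $S$ by conjugation in $\Wext$.

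\subsection{The flag space}

Choose a hyperspecial subgroup $K_0\supset K_p$. Let $G_0$ be its reductive quotient over $k$, with Frobenius endomorphism $\Fr$ and Weyl group $W_0$. Let $B\subset G_0$ be the Borel subgroup given by $K_p$. We write $Sh_0$ for the Shimura variety of level $K_0$, $S_0$ for its special fiber, and $\cE$ for the torsor of (S3) on $S_0^{\rm perf}$.

Let $\mu$ be the dominant cocharacter which has weight $1$ on the Hodge filtration and weight $0$ on a complement. Let $P\supset B$ be its parabolic subgroup, with Levi subgroup $L\supset T$. Put $Q=\Fr(P^{\rm opp})$ and
$$
B'=\Fr(B\cap L)\,U_Q=yBy^{-1},\qquad y\in W_0 .
$$

By \cite{MP}, the integral model of $Sh_0$ has a smooth projective compactification whose boundary $D$ is a relative divisor with strict normal crossings. In particular $\chi_c(S_0)=\chi(Sh_0)$. The de Rham torsor extends to it, together with the reduction ${\cal P}$ to $P$ given by the Hodge filtration, and the Gauss-Manin connection acquires logarithmic poles. The logarithmic Kodaira-Spencer map
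$$
T(-\log D)\longrightarrow{\cal P}\times^P(\Lie G_0/\Lie P)
$$
is an isomorphism. Indeed, on the integral model it is one away from $D$ and on the generic fiber, hence outside codimension two.

Let $\overline S_0$ be the special fiber of the compactification. By \cite{Zh} and \cite{GK}, Theorem 6.2.1 (see also \cite{An}, section 2), the de Rham torsor on $\overline S_0$ is a $G_0$-zip. That is, the conjugate filtration gives a reduction ${\cal Q}$ to $Q$, and the Cartier isomorphism identifies ${\cal Q}/U_Q$ with the Frobenius pull-back of ${\cal P}/U_P$. The reduction ${\cal Q}$ is horizontal, and the connection induced on ${\cal Q}/U_Q$ is the canonical connection of a Frobenius pull-back.

At a point of $S_0(k)$ the zip is described as follows. Let $e$ be a trivialization of $\cE$ whose reduction $\bar e$ lies in ${\cal P}$. By (\ref{dieudonne}) we have $\Phi=gt\sigma$, with $t=\sigma(\mu)(p)$ and $g$ integral. Then $\bar e\bar g\in{\cal Q}$, and the Cartier isomorphism sends the class of $\bar e$ to the class of $\bar e\bar g$.

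Let $Y={\cal P}/B$, a smooth proper scheme over $\overline S_0$. Its tautological $B$-torsor is a reduction $\cB_1$ of the de Rham torsor. For $x\in W_0$, let $Y_x$ be the set of points of $Y$ over $S_0$ at which $\bar g\in BxB'$, for $\bar e\in\cB_1$.

\begin{prop}\label{flag}
We have $\chi_c(Y_x)=\kappa\,\det(1-p\sigma)/\det(1-p\,x\sigma)$.
\end{prop}

{\em Proof.} The Frobenius pull-back of $\cB_1/U_P$ defines a $B'$-torsor $\cB'\subset{\cal Q}$ over $Y$. It is horizontal. So $\cB_2=\cB'y$ is a horizontal reduction of the de Rham torsor to $B$. The position of $\cB_1$ defines a $B$-equivariant map $\psi:\cB_2\to G_0/B$, hence a morphism $\lambda:Y\to[B\backslash G_0/B]$. The stratum of $v=(xy)^{-1}$ in $Y-D$ is $Y_x$.

The connection splits the logarithmic tangent bundle of $\cB_2$ into $\Lie B$ and the pull-back of $T_Y(-\log D)$. The map $d\psi$ is an isomorphism on the second summand. Indeed, on vectors tangent to the fibers of $Y\to\overline S_0$ it is the tautological isomorphism onto $\Lie P/\Lie B$, and on the quotient it is the Kodaira-Spencer map. Logarithmic vector fields are tangent to every intersection of components of $D$. So $\psi$ is smooth on $\cB_2$ and on each of these intersections. The kernel of $d\psi$ projects isomorphically onto $\Lie B$. This proves (E).

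The line bundle attached to $\cB_2$ and a character $\chi$ is the one attached to $\cB'$ and $y\chi$. This in turn is the one attached to $\cB_1$ and $Fy\chi$. Hence (F) holds for the Frobenius operator $Fy$.

The operator $vFy$ is conjugate to $x^{-1}F$. By Theorem \ref{abstract} and Lemma \ref{molien} there is a constant $c$ with
$$
\chi_c(Y_x)=c\,\Tr(x^{-1}F,C)=c\,\Tr(F,C)\,\frac{\det(1-p\sigma)}{\det(1-p\,x\sigma)} .
$$
Summing over $x$ gives $|W_L|\,\chi_c(S_0)=c\,|W_0|$, that is, $c=\chi(Sh_0)/\chi(\check\cD)$. Finally $\Tr(F,C)=|(G_0/B)(\F_p)|$ is the degree of the covering $Sh\to Sh_0$ of complex varieties. Hence $c\,\Tr(F,C)=\kappa$. \qed

\subsection{Passing to Iwahori level}

Let $I$ be the Iwahori subgroup over $W(k)$, and let $Z\to S_0^{\rm perf}$ be the perfect $G_0/B$-bundle of reductions of $\cE$ to $I$. For $w\in W_0tW_0$, let $Z_w\subset Z$ be the locus where $\Phi=b\sigma$ with $b\in IwI$, in a trivialization compatible with the reduction. Under our hypotheses, van Hoften \cite{vH} proved that the diagram formed by $S^{\rm perf}$, $S_0^{\rm perf}$ and the two stacks of local shtukas is Cartesian. This means that $S_w^{\rm perf}=Z_w$ for admissible $w$.

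\begin{lem}\label{identify}
For $x\in W_0$ we have $Z_{xt}=Y_x^{\rm perf}$.
\end{lem}

{\em Proof.} Write $\breve K$ for the hyperspecial subgroup over $W(k)$. We have $b\in\breve KtI$ if and only if $\DD_1=p\,\sigma^{-1}(b)^{-1}\DD$ is the standard lattice $p\,\mu(p)^{-1}\DD$, since that lattice is stable under $I$. This holds if and only if the reduction lies in $Y$. In that case $b=gt$ with $g\in\breve K$, and $b\in IxtI$ is equivalent to $g\in Ix(\breve K\cap tIt^{-1})$. As $\mu$ is minuscule, the image of $\breve K\cap tIt^{-1}$ in $G_0(k)$ is $B'$. So the condition is $\bar g\in BxB'$. \qed

\begin{lem}\label{conjugate}
For every simple reflection $s\in W_0$ we have $\chi_c(Z_w)=\chi_c(Z_{sw\sigma(s)})$.
\end{lem}

{\em Proof.} We use the reduction method of \cite{DL}, Theorem 1.6 (cf. \cite{GHe}, section 2.5), over the base $S_0^{\rm perf}$. View a point of $Z$ as a point $a$ of the affine flag variety of the isocrystal, so that $w$ is the relative position of $a$ and $\Phi a$. Put $w'=sw\sigma(s)$. We may assume $w'\ne w$. After exchanging $w$ and $w'$ if necessary, we may also assume that $sw<w$ and $\ell(w')\le\ell(w)$.

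For $a\in Z_w$ there is a unique $a'$ such that $(a,a')$ has position $s$ and $(a',\Phi a)$ has position $sw$. Since $s\in W_0$, the point $a'$ lies in $Z$, over the same point of $S_0$. If $\ell(w')=\ell(w)$, then $a\mapsto a'$ is an isomorphism of $Z_w$ onto $Z_{w'}$.

Otherwise $\ell(w')=\ell(w)-2$. Then $a'$ lies in $Z_{w'}$ or in $Z_{sw}$. Given $a'$, the point $a$ varies in the projective line of type $s$ through $a'$. In the first case only $a'$ itself is excluded. In the second case we must exclude $a'$ and the unique point $a''$ for which $(a',\Phi a'')$ has position $w'$. So $Z_w$ is the disjoint union of a $\PP^1$-bundle over $Z_{w'}$ with one section removed, and a $\PP^1$-bundle over $Z_{sw}$ with two disjoint sections removed. Their Euler characteristics are $\chi_c(Z_{w'})$ and $0$. \qed

\medskip
{\em End of the proof of Theorem \ref{iwahori}.} An admissible element has the form $w=utu'$ with $u,u'\in W_0$. It is $\sigma$-conjugate under $W_0$ to $xt$, where $x=\sigma^{-1}(u')u$. By Lemmas \ref{identify} and \ref{conjugate}, $\chi_c(S_w)=\chi_c(Y_x)$. The operators $\bar w\sigma$ and $x\sigma$ are conjugate, so the result follows from Proposition \ref{flag}. \qed

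\section{Examples}

In the first two examples the model is proper. We omit factors of $G_{\Q_p}$ on which $\mu$ is central, since they cancel in the formulas.

\subsection{$GL_n$, $\mu=(1,0,\dots,0)$, Iwahori level}

Here $\kappa=\chi(Sh)/n$, and $S$ is a union of $n$ smooth divisors with normal crossings. If $S_w$ lies on exactly $r$ of them, then $\bar w$ is an $r$-cycle. Hence
$$
\chi_c(S_w)=\kappa\,\frac{(1-p)^r}{1-p^r}.
$$

\subsection{An unramified unitary group of signature $(n-1,1)$}

Let $K_p$ be the stabilizer of an almost self-dual lattice. Then $W_J$ is the symmetric group on $n-1$ letters, and $\sigma$ acts as $-1$ up to an element of $W_J$. There are two open strata and one closed stratum. Put $\nu=(1-(-p)^n)/(1+p)$. Theorem \ref{main} gives the Euler characteristics
$$
\kappa,\qquad (n-1)\kappa,\qquad \kappa\,(n-\nu)/\nu .
$$
The first and third numbers can be checked against \cite{LTXZZ}, section 5. There the closure of the first stratum is a disjoint union of spaces $\PP^{n-1}$, and the closed stratum cuts out a Fermat hypersurface of degree $p+1$ in each. Such a hypersurface has Euler characteristic $n-\nu$, and its complement has Euler characteristic $\nu$.

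\subsection{$GSp_4$, Iwahori level}

Take one geometric component of the Siegel threefold with Iwahori level at $p$ and principal level $N\ge3$ prime to $p$. There are 13 strata. The last column is to be multiplied by $|Sp_4(\Z/N)|/5760$.

\vskip.3cm

{\small
\begin{tabular}{|l|l|l|l|}
\hline
Dimension & \#Strata & Finite part $\bar w$ & Euler characteristic \\
\hline \hline
0 & 1 & reflection & $p^4-1$ \\ \hline
1 & 2 & Coxeter element & $-(p^2-1)^2$ \\
  & 1 & $-1$ & $-(p-1)^2(p^2+1)$ \\ \hline
2 & 5 & reflection & $p^4-1$ \\ \hline
3 & 4 & $1$ & $-(p+1)^2(p^2+1)$ \\ \hline
\end{tabular}
}

\vskip.3cm

One of the five surfaces is supersingular and is a union of Deligne-Lusztig varieties \cite{GY}. The other four have $p$-rank one. All five have the same Euler characteristic.

\end{document}
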